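\documentclass[a4paper]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\newtheorem*{thm}{Theorem}
\def\CC{\mathbb{C}}
\def\II{\mathcal{I}}
\def\ZZ{\mathcal{Z}}
\DeclareMathOperator\Endo{End}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\im{im}

\title{Quantum Wielandt inequality with sharp dependence\\ on the Kraus rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $L$ be a space of complex $D\times D$ matrices, of dimension at least $d$, such that the products of $k$ elements of $L$ span all matrices for some $k$. We show that the least such $k$ is at most $(\Psi(d/D^2)+o(1))D^2$ for an explicit function $\Psi$, which is optimal in the whole range of $d$. The worst case is quadratic in $D$ for densities $d/D^2$ below $1/2$ and at most linear for densities above $1/2$. We also prove the dimension-free bound $r^2+1$ for spaces of matrices of rank at most $r$.
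\end{abstract}

\section{Introduction}
This article concerns the following quantitative form of a problem of Perez-Garcia, Verstraete, Wolf and Cirac \cite{PVWC}.
\begin{question}
Suppose that a space $L$ of $D\times D$ matrices has dimension at least $d$, and that one of its powers $L^k$ contains all matrices. How large can the least such $k$ be?
\end{question}
We write $\II(L)$ for the least such $k$ and $\II(D,d)$ for its largest possible value; see Section~\ref{sec:notation}. Sanz, P\'erez-Garc\'ia, Wolf and Cirac \cite{SPWC} proved that $\II(D,d)\leq (D^2-d+1)D^2$, and that $\II(L)\leq D^2-d+1$ when $L$ contains an invertible matrix. Micha\l{}ek and Shitov \cite{MS} obtained the bound $2D^2(6+\log_2D)$. Shitov \cite{Growth} then showed that length $D^2+2D-3$ always suffices, which gives the order $O(D^2)$ conjectured in \cite{PVWC}. The last two bounds do not depend on $d$.

Both parameters have a physical meaning. If $L$ is spanned by the matrices of a matrix product state, then $D$ is the bond dimension, $\dim L$ is the effective physical dimension and $\II(L)$ is the injectivity length. If $L$ is spanned by the Kraus operators of a quantum channel, then $\dim L$ is the Kraus rank and $\II(L)$ bounds the index of primitivity \cite{SPWC}. For spaces spanned by matrix units, $\II(L)$ is the exponent of a directed graph, and Wielandt's inequality \cite{Wielandt} gives the sharp bound $(D-1)^2+1$.

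We answer the question asymptotically by connecting it with Tur\'an's theorem in extremal graph theory. If $\dim L$ and $\II(L)$ are both of order $D^2$, then $\CC^D$ behaves like a long thin cycle passing through a dense part, which carries almost all of $\dim L$. Two flags in the dense part define a graph. A clique on $j+2$ vertices in this graph provides routes of different lengths around the cycle, and this divides the bound on $\II(L)$ by $j$. The resulting function is
$$\Psi(\delta)=\max_{j=1,2,\dots}\ \frac1j\left(1-\sqrt{\frac{2(j+2)}{j+1}\,\delta}\,\right)_+^2,\qquad x_+=\max(x,0).$$

\begin{thm}
Let $D\geq2$ and $1\leq d\leq D^2$.
\begin{enumerate}
\item As $D\to\infty$, we have $\II(D,d)=\Psi(d/D^2)\,D^2+o(D^2)$, uniformly in $d$.
\item If $d=\delta D^2$ with $\delta>1/2$, then $\II(D,d)\leq 170D/(\delta-1/2)$.
\item Whenever $\II(L)$ is finite, $\II(L)\leq D^2-1$. If moreover all matrices in $L$ have rank at most $r$, then $\II(L)\leq r^2+1$.
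\end{enumerate}
\end{thm}
For example, $\Psi(\delta)=(1-\sqrt{3\delta})^2$ for $\delta\leq1/4$. The function $\Psi$ is positive exactly for $\delta<1/2$, so the quadratic regime ends at the density of the largest spaces of nilpotent matrices \cite{Gerstenhaber}. By the third part, Wielandt's classical bound $(D-1)^2+1$ holds whenever $L$ contains no invertible matrix.

Several ingredients have precedents. The plan of first producing a matrix of small rank comes from \cite{Pappacena,Shitov,MS}. The link between exponents of graphs and the Frobenius coin problem is classical \cite{DM}, and Tur\'an-type bounds for spaces of nilpotent matrices appear in \cite{BC}. The third part is an analogue of the Boolean rank bound of \cite{GKP}. A linear bound was recently proved in Paz's problem \cite{VGSA}, which is the case when $L$ contains the identity. We neither assume this condition nor use that result.

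\section{Notation}\label{sec:notation}
Let $V=\CC^D$ with $D\geq2$, and let $L\subset\Endo(V)$ be a subspace. A product of linear spaces always means the span of the products of their elements. We put $L^0=\CC\cdot\mathrm{Id}$. A \emph{word} of length $k$ is a product of $k$ elements of $L$.

We call $L$ \emph{primitive} if $L^k=\Endo(V)$ for some $k$, and define:
\begin{enumerate}
\item $\II=\II(L)$ as the least such $k$,
\item $\II(D,d)$ as the maximum of $\II(L)$ over primitive $L$ with $\dim L\geq d$.
\end{enumerate}
A primitive space satisfies $LV=V$, hence $L^k=\Endo(V)$ for all $k\geq\II$. It has no invariant subspace other than $0$ and $V$. Thus for every subspace $Y\neq0$ the chain $Y\subset Y+LY\subset\cdots$ grows strictly until it reaches $V$. In particular $\sum_{a<D}L^aY=V$. The same holds for the right action on $V^*$.

\section{Wielandt's inequality for spaces of given dimension}
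All spaces $L$ in this section are primitive. We first record the two classical results that we use.

\begin{lemma}[\cite{EG}, \cite{Turan}]\label{lem:classical}
\leavevmode
\begin{enumerate}
\item (Erd\H{o}s--Graham) If $A\subset\{1,\dots,T\}$ has $s$ elements and greatest common divisor $1$, then every integer $\geq2T^2/s$ is a sum of elements of $A$, with repetitions allowed.
\item (Tur\'an) A simple graph with $m$ vertices and more than $\frac{j}{2(j+1)}m^2$ edges contains a clique on $j+2$ vertices.
\end{enumerate}
\end{lemma}

The next lemma adapts the dimension count of \cite{SPWC}. General words, placed on both sides, take the role of the fixed non-nilpotent matrix used there.

\begin{lemma}\label{lem:rank}
If all words of length $i\geq0$ have rank at most $r$, then $\II\leq r^2+2i-1$.
\end{lemma}
\begin{proof}
Let $r_e$ be the largest rank of a word of length $e$. These numbers are positive and non-increasing, so there is $e=i+s$, $s\geq0$, such that $\nu:=r_e=r_{e+1}\leq r-s$. Since $\nu^2+2s\leq(\nu+s)^2\leq r^2$, it is enough to prove $\II\leq\nu^2+2e-1$.

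Let $m_k$ and $c_k$ be the maxima of $\dim PL^k$ and $\dim PL^kQ$ over words $P,Q$ of length $e$. Each maximum is attained on a dense Zariski open set of factors, and there are only finitely many distinct spaces $L^k$. Fix general $A_0,\dots,A_e\in L$ and put $P=A_1\cdots A_e$, $P'=A_0\cdots A_{e-1}$. Both words attain every $m_k$ and, for general $Q$, every $c_k$. Also $\rank A_0P=\rank P=\nu$, so $A_0$ is injective on $\im P$. As $A_0P=P'A_e$, we have
$$A_0PL^kQ\subset P'L^{k+1}Q.$$
Therefore $1=c_0\leq c_1\leq\dots\leq\nu^2$, and $c_k=c_{k+1}$ for some $k\leq\nu^2-1$.

For this $k$ and general $Q$ the inclusion is an equality. General words $Q$ span $L^e$, so $A_0PL^{k+e}=P'L^{k+e+1}$. Multiplying on the right by powers of $L$ gives $m_{k+e}=m_{k+e+1}=\cdots$. By primitivity this common value is $\nu D$. Hence every general word $W$ of length $e$ satisfies
$$W\Endo(V)=WL^{k+e}\subset L^{k+2e}.$$
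Such words span $L^e$, and so $L^{k+2e}=\Endo(V)$.
\end{proof}

When $L$ is large, matrices of bounded rank appear after linearly many steps. The estimate \eqref{eq:cost} below is obtained by the argument of \cite[Claim~13]{Shitov}.

\begin{lemma}\label{lem:low}
If $\dim L\geq\delta D^2$ with $\delta>0$, then $L^\lambda$ contains a nonzero matrix of rank at most $1/\delta$ for some $\lambda\leq3D/\delta$.
\end{lemma}
\begin{proof}
Let $H\in L^\lambda$ have rank $\rho>1/\delta$. Put $F_a=\sum_{b\leq a}L^b\im H$ and $F_{-1}=0$. Refine this flag to a chain $0=G_0\subsetneq G_1\subsetneq\dots\subsetneq G_s=V$ in which $G_i=G_{i-1}+w_i\im H$ for a word $w_i$ of length $a_i$, and $F_{a_i-1}\subset G_{i-1}$. Let
$$g_i=\dim G_i/G_{i-1}\leq\rho,\qquad L_i=\{x\in L: xG_i=0\}.$$
Since $\sum g_i=D$, there is $i$ with $\dim L_{i-1}/L_i\geq\delta g_iD$. This quotient embeds in $\Hom(G_i/G_{i-1},V)$, so it contains a nonzero map that kills $\lceil\delta g_i\rceil-1$ prescribed independent vectors. If $x\in L_{i-1}$ represents this map, then $H'=xw_iH\in L^{\lambda+a_i+1}$ has rank $\rho'$ with
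$$1\leq\rho'\leq(1-\delta)\rho+1<\rho.$$
Write $w_i=A_{a_i}\cdots A_1$. For $0\leq b\leq a_i$, the matrix $xA_{a_i}\cdots A_{b+1}$ kills $F_{b-1}$ and maps $F_b$ onto a space containing $\im H'$. Thus $\dim F_b/F_{b-1}\geq\rho'$, and
\begin{equation}\label{eq:cost}
a_i+1\leq D/\rho'.
\end{equation}

Start with $H=\mathrm{Id}$ and repeat this step until the rank is at most $1/\delta$. By \eqref{eq:cost}, the final length is at most $D$ times the sum of the reciprocals of the ranks obtained. The ranks not exceeding $2/\delta$ are distinct, so they contribute at most $2/\delta$. Each larger rank $\rho$ is followed by a rank at most $(1-\delta/2)\rho$, so these contribute at most $\frac\delta2\sum_{t\geq0}(1-\delta/2)^t=1$. Finally, $1+2/\delta\leq3/\delta$.
\end{proof}

Consider any $H\in L^\lambda$ of rank $\rho>0$. Factor it as $H=EP$ with $P\colon V\to\CC^\rho$ surjective and $E\colon\CC^\rho\to V$ injective. Let $U_a=L^a\im H\subset V$, and let $U^b\subset V^*$ be the span of the rows of the matrices in $PL^b$. Define
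$$S=\{k\geq0:PL^kE\neq0\},\qquad \Gamma=\{\gamma\geq0: zH=H\text{ for some }z\in L^{\rho\gamma}\}.$$
The set $\Gamma$ is closed under addition. The space $U^b$ vanishes on $U_a$ exactly when $a+b\notin S$. Since the $U^b$ with $b<D$ span $V^*$, we have the following criterion.
\begin{itemize}
\item[$(\dagger)$] A sum of subspaces of $V$ is direct if each $U^b$, $b<D$, is nonzero on at most one summand.
\end{itemize}

\begin{lemma}\label{lem:return}
\leavevmode
\begin{enumerate}
\item Both $\sum_{a\leq T}\dim U_a$ and $\sum_{b\leq T}\dim U^b$ are at most $D\,|S\cap[0,T+D]|$.
\item The numbers $\lambda+k$ with $k\in S\cap[0,2D]$ have greatest common divisor $1$.
\item If $\Gamma$ contains all integers from $\kappa$ on, then $\II\leq\lambda+\rho\kappa+(\rho^2+1)D$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose a basis $f_1,\dots,f_D$ of $V^*$ with $f_i\in U^{b_i}$, $b_i<D$. Then $\dim U_a\leq|\{i:a+b_i\in S\}|$, and we sum over $a$. The other bound is symmetric.

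(2) Suppose that $g>1$ divides all these numbers. For a residue $c$ modulo $g$, let $V_c$ be the sum of the $U_a$ with $a<D$ and $a\equiv c$. By $(\dagger)$, the sum of the spaces $V_c+LV_{c-1}$ is direct. As the $V_c$ already span $V$, we get $LV_{c-1}\subset V_c$. Since $V_0\neq0$, primitivity gives $V_0=V_1=V$, which contradicts directness.

(3) The spaces $M_s=\sum_{i=0}^sHL^{\rho i}$ satisfy $M_{s+1}=\CC H+M_sL^\rho$. So they grow strictly until they reach $H\Endo(V)$, which has dimension $\rho D$. Put $k=\lambda+\rho\kappa+\rho^2D$. For $i\leq\rho D$ we have $H\in L^{k-\rho i}$, hence $H\Endo(V)=M_{\rho D}\subset L^k$. As $\Endo(V)L=\Endo(V)$, every higher power contains $H\Endo(V)$ too. Thus $L^{k+D}$ contains $\sum_{a<D}L^aH\Endo(V)=\Endo(V)$.
\end{proof}

This is already enough for densities above one half.

\begin{lemma}\label{lem:linear}
If $\dim L\geq\delta D^2$ with $\delta>1/2$, then $\II\leq170D/(\delta-1/2)$.
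\end{lemma}
\begin{proof}
By Lemma~\ref{lem:low} we may take $\rho=1$ and $1\leq\lambda\leq6D$. Then $HL^kH=\CC H$ for $k\in S$, so $\lambda+S\subset\Gamma$.

Let $k\geq D$ and $G_b=U_b+\dots+U_{k-1}$. We have $G_0=V$, $G_k=0$ and $LG_b\subset G_{b+1}+U_k$. Using a basis adapted to this flag, we can write each element of $L$ as a strictly triangular matrix plus a map into $U_k$. Hence $\delta D^2\leq D^2/2+D\dim U_k$. Summing over $D\leq k<2D$ and applying Lemma~\ref{lem:return}(1), we obtain
$$|S\cap[0,3D]|\geq(\delta-1/2)D.$$
By Lemmas~\ref{lem:return}(2) and~\ref{lem:classical}(1) with $T=9D$, the set $\Gamma$ contains all integers $\geq162D/(\delta-1/2)$. Lemma~\ref{lem:return}(3) gives $\II\leq8D+1+162D/(\delta-1/2)$, which implies the claim.
\end{proof}

We turn to the asymptotic bound. Fix $\delta>0$ and a sequence of primitive spaces $L_n\subset\Endo(\CC^{D_n})$ with $D_n\to\infty$ and $\dim L_n\geq\delta D_n^2$. To avoid passing to subsequences repeatedly, we fix a non-principal ultrafilter on the indices and suppress $n$. Assertions are meant for \emph{almost all} $n$, that is, on a set in the ultrafilter. The symbols $\lim$, $O$, $o$ refer to the ultrafilter, and \emph{fixed} means independent of $n$. Put
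$$\iota=\lim \II/D^2.$$

Let $\ZZ$ be the ordered group of integer sequences that are $O(D)$, identified when they agree for almost all $n$. Its bounded elements form the subgroup $\mathbb Z$. For $T\in\ZZ$, a sequence of sets of integers in $[0,T]$ of bounded size is the same as a finite subset of $\ZZ\cap[0,T]$. If a property of integers holds for each $k\in\ZZ\cap[0,T]$, then for almost all $n$ it holds for all integers in $[0,T_n]$ at once; otherwise we could choose a counterexample for each $n$.

Let $\rho$ be the least fixed positive integer such that $L^\lambda$ contains a matrix $H$ of rank $\rho$ for some $\lambda\in\ZZ$. It exists by Lemma~\ref{lem:low}, and $\lambda\geq1$ because $\rho<D$. We keep this $H$ through Lemma~\ref{lem:main}, and put
$$\Gamma_0=\{\lambda+k: k\in\ZZ,\ k\in S\}.$$

\begin{lemma}\label{lem:minimal}
For $k\in\ZZ$ lying in $S$, the space $PL^kE$ is spanned by one invertible matrix. The set $\Gamma_0$ is closed under addition and its elements lie in $\Gamma$. If $\iota>0$, then $|S\cap[0,T]|=O(1)$ for every $T\in\ZZ$.
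\end{lemma}
\begin{proof}
For $x\in L^k$ we have $\rank PxE=\rank HxH$. By the minimality of $\rho$, all nonzero elements of $PL^kE$ are invertible. Every two-dimensional space of complex square matrices contains a nonzero singular matrix, so $PL^kE=\CC B_k$ with $B_k$ invertible.

For two such indices $k,k'$, both $B_kB_{k'}$ and $B_{k'}B_k$ lie in $PL^{k+\lambda+k'}E$. Hence $\Gamma_0$ is closed under addition, and $B_kB_{k'}=cB_{k'}B_k$ for a scalar $c$. Taking determinants gives $c^\rho=1$, so $B_k^\rho$ commutes with $B_{k'}$. The matrices $B_{k'}$ with $k'<D$ act irreducibly, since a nonzero invariant subspace $X$ contains $\sum_{k'<D}PL^{k'}EX=PV=\CC^\rho$. By Schur's lemma $B_k^\rho$ is a nonzero scalar. If $B_k=PxE$ with $x\in L^k$, then $(Hx)^\rho H=EB_k^\rho P$ is a nonzero multiple of $H$. Thus $\lambda+k\in\Gamma$.

For the last claim we may assume $T\geq2D$. Lemmas~\ref{lem:classical}(1) and~\ref{lem:return}(2),(3) give
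\begin{equation}\label{eq:sparse}
\II\leq\frac{2\rho(\lambda+T)^2}{|S\cap[0,T]|}+O(D),
\end{equation}
so the denominator is bounded when $\iota>0$.
\end{proof}

In the next three lemmas we assume $\iota>0$. For a finite set $A\subset\ZZ_{\geq0}$, write $U_A=\sum_{a\in A}U_a$ and $U^A=\sum_{a\in A}U^a$. The relative size of the dense part mentioned in the introduction is
$$\mu=\sup_{B\text{ finite}}\ \lim\frac{\dim U^B}{D}\in[0,1].$$

\begin{lemma}\label{lem:thin}
Let $A\subset\ZZ_{\geq0}$ be finite.
\begin{enumerate}
\item We have $\dim U_A\leq\mu D+o(D)$.
\item If $0\neq y\in U_A$, then the least $\ell$ with $\sum_{i\leq\ell}L^iy=V$ satisfies $\ell\leq(1-\mu)D+o(D)$.
\item If $k\in\ZZ_{\geq0}$, then the least $k'\geq k$ in $S$ satisfies $\rho(k'-k)\leq(1-\mu)D+o(D)$.
\item We have $\iota\leq(1-\mu)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The set $B$ of those $b<D$ for which $A+b$ meets $S$ is finite by Lemma~\ref{lem:minimal}. The other spaces $U^b$, $b<D$, vanish on $U_A$. So $U^B$ separates the points of $U_A$, and $\dim U_A\leq\dim U^B$.

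For the remaining parts, take any finite $B$ and let $K\subset V$ be the common kernel of $U^B$. It suffices to prove them with $\dim K$ in place of $(1-\mu)D$, and then take the infimum over $B$. By Lemma~\ref{lem:minimal}, for each $T\in\ZZ$ we have $U_a\subset K$ for all but $O(1)$ indices $a\leq T$.

(2) For $0\leq i\leq\ell$, choose a vector in $L^iy$ outside $\sum_{t<i}L^ty$. These vectors are independent. Since $L^iy\subset U_{A+i}$ and $\ell<D$, all but $O(1)$ of them lie in $K$.

(3) As $U_k\neq0$, we have $U_k+\dots+U_{k+D-1}=V$, so $k'<k+D$. Choose a word $w$ of length $k'$ with $PwE$ invertible. For $k\leq a\leq k'$, write $w=w'_aw_a$ with $w_a$ of length $a$. Then $Pw'_a$ maps $w_a\im E$ isomorphically onto $\CC^\rho$. By the choice of $k'$, it kills $U_t$ for $k\leq t<a$. Hence the spaces $w_a\im E\subset U_a$ are independent and have dimension $\rho$. All but $O(1)$ of them lie in $K$.

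(4) By Lemma~\ref{lem:return}(1), $\sum_{i=1}^D\dim U^{B+i}=O(D)$. Choose $i\leq D$ with $\dim U^{B+i}=O(1)$. Every $x\in L^i$ satisfies
$$\rank x\leq\dim K+\dim U^Bx\leq\dim K+O(1),$$
and we apply Lemma~\ref{lem:rank}.
\end{proof}

Let $\Lambda=\Gamma_0-\Gamma_0$, a subgroup of $\ZZ$. If $a+b$ and $a'+b$ both lie in $S$, where $a,a',b\in\ZZ$, then $a-a'\in\Lambda$. By $(\dagger)$, a finite sum of spaces $U_A$ is therefore direct when the finite sets $A$ lie in different cosets of $\Lambda$. The following lemma is the heart of the proof.

\begin{lemma}\label{lem:turan}
Assume that $\delta>\frac{j}{2(j+1)}\mu^2$ for a fixed integer $j\geq1$. Let $\psi\colon\ZZ\to\mathbb R$ be additive with $\psi(1)=1$. Let $0\neq y\in U_A$, where $A$ is finite and lies in one coset of $\Lambda$. Then $1\in\Lambda$, and there are finite sets $J,J'\subset\ZZ_{\geq0}$ such that:
\begin{enumerate}
\item $J\cup J'$ lies in one coset of $\Lambda$, and its elements are at most $(1-\mu)D+o(D)$,
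\item $\psi(i')-\psi(i)\geq j$ for all $i\in J$ and $i'\in J'$,
\item $\left(\sum_{i\in J}L^iy\right)\cap\left(\sum_{i\in J'}L^iy\right)\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
{\bf Step 1:} We isolate a subspace that carries almost all of $L$. Put $Y_i=L^iy\subset U_{A+i}$ and let $\ell$ be as in Lemma~\ref{lem:thin}(2). By Lemmas~\ref{lem:return}(1) and~\ref{lem:minimal}, there is a fixed $C$ with
$$\sum_{i\leq2D}\dim Y_i\leq CD.$$
Fix $\varepsilon>0$ with $\delta-(C+2)\varepsilon>\frac{j}{2(j+1)}\mu^2$. Call $i\leq\ell$ \emph{large} if $\dim Y_i>\varepsilon D$. There are at most $C/\varepsilon$ large indices. Among the $\lceil C^2/\varepsilon^2\rceil$ indices that follow a large index $i$, there is one, say $i^+$, with $\dim Y_{i^+}\leq\varepsilon^2D/C$. Let $\Omega$ be the union of the intervals $[i,i^+)$ over the large $i$. It is a finite subset of $\ZZ$, with elements at most $\ell+O(1)$. Put
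$$Y=\sum_{i\in\Omega}Y_i,\qquad X=\sum_{i\text{ large}}Y_{i^+}.$$
Then $\dim X\leq\varepsilon D$, and $m:=\dim Y\leq\mu D+o(D)$ by Lemma~\ref{lem:thin}(1). For each $i\in\Omega$, either $i+1\in\Omega$ or $LY_i\subset X$.

An element of $L$ that vanishes on $Y$ is determined by the maps $Y_i\to Y_{i+1}$ which it induces for the indices $i\leq\ell$ that are not large. Such elements form a space of dimension at most $\varepsilon D\cdot CD$. So the space $L|_Y\subset\Hom(Y,V)$ of restrictions has dimension at least $(\delta-C\varepsilon)D^2$.

{\bf Step 2:} We introduce two flags. For a coset $c\in\ZZ/\Lambda$ and $t\in\mathbb R$, set
$$Y(c)=\sum_{i\in\Omega\cap c}Y_i,\qquad F_c(t)=\sum_{\substack{i\in\Omega\cap c\\ \psi(i)\leq t}}Y_i,\qquad G_c(t)=\sum_{\substack{i\in\Omega\cap c\\ \psi(i)\geq t}}Y_i.$$
Since $A$ lies in one coset, $Y=\bigoplus_cY(c)$. Let $\mathcal F\subset\Endo(Y)$ consist of the maps that send $F_c(t)$ into $F_{c+1}(t+1)$ for all $c,t$. Define $\mathcal G$ in the same way from the spaces $G_c(t)$.

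We have $LF_c(t)\subset F_{c+1}(t+1)+X$. Evaluating on a basis adapted to the flags $F_c$, we get $L|_Y\subset\mathcal F+\Hom(Y,X)$. Likewise $L|_Y\subset\mathcal G+\Hom(Y,X)$. Thus each of $\mathcal F$ and $\mathcal G$ meets $L|_Y$ in a subspace of codimension at most $\varepsilon D^2$ in $L|_Y$, and
\begin{equation}\label{eq:edges}
\dim(\mathcal F\cap\mathcal G)\geq(\delta-(C+2)\varepsilon)D^2>\frac{j}{2(j+1)}m^2.
\end{equation}

{\bf Step 3:} We pass to a graph. Any two flags of a vector space have a common adapted basis. Choose a basis of each $Y(c)$ such that all $F_c(t)$ and $G_c(t)$ are spanned by basis vectors. For a basis vector $v\in Y(c)$ put
$$c(v)=c,\qquad\alpha(v)=\min\{t:v\in F_c(t)\},\qquad\beta(v)=\max\{t:v\in G_c(t)\}.$$
For $i\in\Omega\cap c$, the space $Y_i$ lies in $F_c(\psi(i))\cap G_c(\psi(i))$, which is spanned by basis vectors with $\alpha\leq\psi(i)\leq\beta$. These $Y_i$ span $Y(c)$, so $\alpha(v)\leq\beta(v)$ for every basis vector $v$.

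The space $\mathcal F\cap\mathcal G$ is spanned by the matrix units $v\mapsto v'$ such that
$$c(v')=c(v)+1,\qquad\alpha(v')\leq\alpha(v)+1,\qquad\beta(v')\geq\beta(v)+1.$$
Regard these pairs as arcs. Since $\beta$ increases along arcs, there are no loops and no opposite arcs. By \eqref{eq:edges} and Tur\'an's theorem, the underlying graph has a clique $v_0,\dots,v_{j+1}$. Order it by increasing $\beta$, so that $v_a\mapsto v_b$ is an arc whenever $a<b$.

Now $c(v_2)$ equals both $c(v_0)+1$ and $c(v_0)+2$, so $1\in\Lambda$. For $v=v_{j+1}$ we have
$$\beta(v)\geq\beta(v_0)+j+1\geq\alpha(v_0)+j+1\geq\alpha(v)+j.$$
The values $c(v),\alpha(v),\beta(v)$ range over fixed finite sets, so they are the same for almost all $n$. Let $J$ and $J'$ be the index sets of the sums $F_{c(v)}(\alpha(v))$ and $G_{c(v)}(\beta(v))$. Both sums contain $v$, so all three conditions hold.
\end{proof}

\begin{lemma}\label{lem:main}
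If $\delta>\frac{j}{2(j+1)}\mu^2$ for a fixed integer $j\geq1$, then $\iota\leq(1-\mu)^2/j$.
\end{lemma}
\begin{proof}
{\bf Step 0:} The group $\ZZ$ is torsion-free, so it embeds in a rational vector space. Hence the values of an additive map $\ZZ\to\mathbb R$ can be prescribed on linearly independent elements. Lemma~\ref{lem:turan}, applied with any such map sending $1$ to $1$ and any nonzero $y\in U_0$, gives $1\in\Lambda$. So there is $p$ with $p,p+1\in\Gamma_0$. Then $\Gamma$ contains all integers from $p^2$ on, and Lemma~\ref{lem:return}(3) shows that $\lim p/D>0$. In particular $1$ and $p$ are linearly independent. We fix an additive $\psi$ with
$$\psi(1)=1,\qquad\psi(p)=0.$$

{\bf Step 1:} We claim that if $g,g+w\in\Gamma_0$ and $w\geq1$, then
\begin{equation}\label{eq:fill}
\iota\leq(1-\mu)\lim\frac{g}{wD}+\rho\lim\frac{wp}{D^2}.
\end{equation}
Let $h$ be the least integer such that $S$ meets $[k,k+h)$ for all integers $0\leq k\leq p$. By Lemma~\ref{lem:thin}(3), $\rho h\leq(1-\mu)D+o(D)$. Put $q=\lceil h/w\rceil$. The set $\Gamma$ contains $qg+\{0,w,\dots,qw\}$ and $wp+\{0,1,\dots,w\}$. So it contains all integers in $[x,x+h)$, where $x=qg+wp$.

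For $0\leq k\leq p$ choose $k'\in S\cap[k,k+h)$. Then
$$x+h-1+\lambda+k=(x+h-1+k-k')+(\lambda+k')\in\Gamma.$$
As $p\in\Gamma$, all integers from $x+h+\lambda$ on lie in $\Gamma$. Since $x=hg/w+wp+O(D)$, Lemma~\ref{lem:return}(3) gives \eqref{eq:fill}.

{\bf Step 2:} We iterate Lemma~\ref{lem:turan}. Start with $A_0=A'_0=\{0\}$ and $0\neq y_0\in U_0$. Given a nonzero $y_s\in U_{A_s}\cap U_{A'_s}$, with $A_s$ in one coset of $\Lambda$, apply the lemma to $y_s$. Let $y_{s+1}$ be a nonzero vector of the resulting intersection, and put $A_{s+1}=A_s+J$, $A'_{s+1}=A'_s+J'$. Then $y_{s+1}\in U_{A_{s+1}}\cap U_{A'_{s+1}}$, and $A_{s+1}$ lies in one coset.

Fix $s\geq1$ and choose $b<D$ such that $U^b$ does not vanish on $y_s$. There are $a\in A_s$ and $a'\in A'_s$ with $a+b,a'+b\in S$. The elements $\gamma=\lambda+a+b$ and $\gamma'=\lambda+a'+b$ of $\Gamma_0$ satisfy
\begin{equation}\label{eq:spread}
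\psi(\gamma'-\gamma)\geq sj,\qquad\max(\gamma,\gamma')\leq s(1-\mu)D+\lambda+D+o(D).
\end{equation}

{\bf Step 3:} Fix an integer $R$ so large that $\rho\lim p^2/(RD^2)<\iota$. By Dirichlet's approximation theorem there are integers $1\leq N\leq R$ and $M$ such that
$$w=N(\gamma'-\gamma)-Mp\quad\text{satisfies}\quad|w|\leq p/R.$$
Both $N$ and $M$ are bounded, because $\lim p/D>0$, so we may regard them as fixed. The number $w$ is the difference of the elements $N\gamma'+(-M)_+p$ and $N\gamma+M_+p$ of $\Gamma_0$. The smaller of these, say $g$, is at most $N\max(\gamma,\gamma')$.

If $w$ were unbounded, then \eqref{eq:fill} applied to $g$ and $|w|$ would contradict the choice of $R$. Hence $w\in\mathbb Z$, and
$$w=\psi(w)=N\psi(\gamma'-\gamma)\geq Nsj.$$
The last term of \eqref{eq:fill} now vanishes, and \eqref{eq:spread} yields
$$\iota\leq(1-\mu)\,\frac{s(1-\mu)+1+\lim\lambda/D}{sj}.$$
Letting $s\to\infty$ completes the proof.
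\end{proof}

The matching examples come from directed graphs.

\begin{lemma}\label{lem:example}
Let $D=(j+2)m+p$ with positive integers $j,m,p$. There is a primitive $L$ with $\dim L\geq\binom{j+2}{2}m^2$ and $\II(L)\geq p^2/j$.
\end{lemma}
\begin{proof}
Take disjoint vertex sets $X_0,\dots,X_{j+1}$ of size $m$, with all arcs from $X_a$ to $X_b$ for $a<b$. Add a path $z_1\to\dots\to z_p$, all arcs from $X_{j+1}$ to $z_1$, and all arcs from $z_p$ to $X_0$. Let $L$ be spanned by the matrix units of the arcs. Then $L^k$ is spanned by the matrix units of the pairs joined by a walk of length $k$.

The graph is strongly connected and its cycle lengths are $p+2,\dots,p+j+2$. These are coprime, so $L$ is primitive. The length of any closed walk lies in an interval $[i(p+2),i(p+j+2)]$ with $i$ an integer. For $q=\lfloor p/j\rfloor$, none of these intervals contains $(q+1)(p+2)-1$. Hence $\II(L)\geq(q+1)(p+2)\geq p^2/j$.
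\end{proof}

\begin{theorem}\label{thm:main}
We have $\II(D,d)=\Psi(d/D^2)D^2+o(D^2)$, uniformly in $1\leq d\leq D^2$. If $d=\delta D^2$ with $\delta>1/2$, then $\II(D,d)\leq170D/(\delta-1/2)$. Every primitive $L$ whose elements have rank at most $r$ satisfies $\II(L)\leq\min(D^2-1,\,r^2+1)$.
\end{theorem}
\begin{proof}
The second statement is Lemma~\ref{lem:linear}, and the third is Lemma~\ref{lem:rank} with $i=0$ and $i=1$.

The function $\Psi$ is continuous, since its $j$-th term is continuous and at most $1/j$. By compactness, it suffices to show that $\II(D,d)/D^2\to\Psi(\delta_0)$ along every sequence with $D\to\infty$ and $d/D^2\to\delta_0$.

For the lower bound, fix $j$ for which the $j$-th term of $\Psi(\delta_0)$ is positive. Apply Lemma~\ref{lem:example} with the least $m$ such that $\binom{j+2}{2}m^2\geq d$. Then $p/D\to1-\sqrt{2\delta_0(j+2)/(j+1)}$, so $p^2/(jD^2)$ tends to that term.

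For the upper bound, choose extremal spaces and pass to a subsequence on which $\II/D^2$ tends to its upper limit $\iota$. We may assume $\iota>0$. If $\delta_0=0$, then $\iota\leq1=\Psi(0)$. Otherwise fix $0<\delta<\delta_0$ and define $\mu$ as above. By Lemma~\ref{lem:thin}(4), there is a largest integer $j\geq1$ with $\iota\leq(1-\mu)^2/j$. The conclusion of Lemma~\ref{lem:main} fails for $j+1$, so $\delta\leq\frac{j+1}{2(j+2)}\mu^2$. Consequently
$$\iota\leq\frac{(1-\mu)^2}{j}\leq\frac1j\left(1-\sqrt{\frac{2(j+2)}{j+1}\,\delta}\,\right)_+^2\leq\Psi(\delta).$$
It remains to let $\delta\to\delta_0$.
\end{proof}

\begin{remark}
The same asymptotic formula holds for the largest index of primitivity of a primitive channel of Kraus rank at least $d$. This index is at most $\II(L)$ by \cite{SPWC}. The random walks on the graphs of Lemma~\ref{lem:example}, viewed as channels, give the lower bound.
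\end{remark}

\begin{remark}
For fixed $1/2<\delta<1$ the linear order is optimal. Take all arcs and loops on $\lceil\sqrt d\,\rceil$ vertices, and add a path that leaves this set, runs through the other vertices and returns. The corresponding space has $\II\geq D-\lceil\sqrt d\,\rceil$.
\end{remark}

\begin{remark}
The proofs work over any algebraically closed field. Extending the field does not change $\dim L^k$, so the statements about $\II(D,d)$ hold over every field.
\end{remark}

\begin{remark}
Our argument gives no rate for the term $o(D^2)$. It does not determine the exact value of $\II(D,d)$, or its order of growth at the critical density $1/2$.
\end{remark}

\end{document}
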